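\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Haus}{D_{\mathcal{H}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{A Short Proof of Reifenberg Flatness\\
for the Obstacle Problem with VMO Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Blank and Hao proved that the regular part of the free boundary in the
divergence form obstacle problem is Reifenberg vanishing when the coefficients
and the right hand side are in VMO. We give a short proof which quotes only
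textbook facts about linear equations. In particular, it uses neither
Caffarelli's free boundary regularity theorem nor a monotonicity formula.
\end{abstract}

\section{Introduction}

We consider weak solutions $w \in W^{1,2}(B_1)$ of the obstacle problem
\begin{equation}\label{eq:prob}
   Lw := D_i(a^{ij}D_j w) = \chi_{\{w>0\}}\, f, \qquad w \geq 0,
\end{equation}
in the unit ball of $\R^n$. The matrix $\cA = (a^{ij})$ and the function $f$
are measurable, and they satisfy
\begin{equation}\label{eq:bounds}
   \cA = \cA^{T}, \qquad 0 < \lambda I \leq \cA \leq \Lambda I, \qquad
   0 < \lambda^{\ast} \leq f \leq \Lambda^{\ast}.
\end{equation}
A point of the free boundary $B_1 \cap \partial\{w>0\}$ is called
\textit{regular} if the contact set $\{w=0\}$ has Lebesgue density $1/2$ there.

For the Laplacian and constant $f$, Caffarelli showed that the free boundary
is a $C^{1,\alpha}$ hypersurface near such a point. (See \cite{C1} and
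\cite{C2}.) Monotonicity formulas have since carried free boundary regularity
over to Lipschitz and to H\"older coefficients. (See \cite{FGS} and
\cite{AF}.) For data which are only continuous, or only of vanishing mean
oscillation (VMO), blowup limits at a regular point need not be unique. (See
\cite{B} and \cite{BT}.) Flatness in the sense of Reifenberg survives,
however. Building on the work of Blank \cite{B} for the Laplacian, Blank and
Hao proved the following result. (See Theorems 1.1 and 5.6 and Corollary 4.7
of \cite{BH2}.)

\begin{theorem}[Flatness of the Regular Set]\label{main}
Suppose that
\begin{enumerate}
   \item $w$ solves Equation~\eqref{eq:prob} in $B_1$,
   \item $\cA$ and $f$ obey the bounds in Equation~\eqref{eq:bounds}, and
   \item $\cA$ and $f$ are in VMO.
\end{enumerate}
Then the set $S$ of regular points is relatively open in the free boundary,
and every $K \subset\subset S_{1/2} := S \cap B_{1/2}$ is relatively
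Reifenberg vanishing with respect to $S_{1/2}$.
\end{theorem}

\noindent
The last notion is recalled in Definition~\ref{reif}.

The proof in \cite{BH2}, which is the only one we know of, compares $w$ on
small balls with solutions of a constant coefficient problem. It needs a
stability theorem for contact sets, a second one for solutions, and a
quantitative form of Caffarelli's alternative. The flatness itself is imported
from Caffarelli's $C^{1,\alpha}$ theorem, and nondegeneracy is imported from
\cite{BH1}.

We use none of these results. Our proof rests on the fact that a global
solution whose contact set has positive density at infinity is a half-space
solution, and we prove this fact directly (Theorem~\ref{half}). Now suppose
that the density of the contact set falls to $1/4$ in small balls centered at
free boundary points near a regular point. If we blow up at the largest radius
where this happens, then we get a half-space which fills a quarter of a ball
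centered on its boundary, and that is absurd. So the density stays above
$1/4$. Every blowup limit, even with moving centers, is therefore a half-space
solution, and Theorem~\ref{main} follows. The classification of blowups, which
is a consequence of flatness in \cite{BH2}, is obtained here along the way.

Blowing up at a stopping radius is an idea from Preiss's work on tangent
measures \cite{P}. Its link with Reifenberg flatness appears in the work of
Kenig and Toro \cite{KT}, and Badger and Lewis \cite{BL} give an abstract
version. Koch, R\"uland, and Shi \cite{KRS} also obtain Reifenberg flatness by
compactness, for the thin obstacle problem. The origins of the other
ingredients are indicated where they are used.

\section{Preliminaries and Quadratic Growth}

For a continuous function $w \geq 0$ on an open set $U$ we write:
$$
\begin{array}{lll}
\Omega(w) & \ & \{w > 0\} \\
Z(w)      & \ & \text{the contact set } \{w = 0\} \\
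FB(w)     & \ & \text{the free boundary } U \cap \partial \Omega(w) \\
w_{x,r}   & \ & \text{the rescaling } y \mapsto r^{-2}w(x + ry)
\end{array}
$$
Balls $B_r(x)$ are open, and $B_r := B_r(0)$. The rescaling $w_{x,r}$ solves
Equation~\eqref{eq:prob} with the data $\cA(x+ry)$ and $f(x+ry)$, which again
satisfy Equation~\eqref{eq:bounds}. The positive constants $c$ and $C$ depend
only on $n, \lambda, \Lambda, \lambda^{\ast}$, and $\Lambda^{\ast}$. A bounded
function $g$ is in VMO if
$$ \frac{1}{|B|}\int_{B} |g - g_B| \rightarrow 0 $$
uniformly as the radius of the ball $B \subset B_1$ tends to zero, where $g_B$
is the average of $g$ over $B$.

Besides the basic properties of harmonic, subharmonic, and convex functions,
we quote only the next theorem and the representation in
Equation~\eqref{eq:herglotz}. (Both are elementary if $n = 1$.)

\begin{theorem}[Linear Theory]\label{linear}
Let $v \in W^{1,2}(B_1)$ be nonnegative, and let $Lv = g$ with
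$0 \leq g \leq \Lambda^{\ast}$. Then $v$ has a continuous representative, and
for some $\alpha = \alpha(n,\lambda,\Lambda) > 0$:
\begin{itemize}
\item[(a)] $\|\nabla v\|_{L^2(B_{3/4})} \leq C\|v\|_{L^2(B_1)}$.
\item[(b)] $\sup_{B_{1/4}} v \leq C\|v\|_{L^2(B_{1/2})}$.
\item[(c)] $\sup_{B_{1/4}} v \leq C(v(0) + 1)$.
\item[(d)] $\|v\|_{C^{\alpha}(B_{1/2})} \leq C(\|v\|_{L^2(B_1)} + 1)$.
\item[(e)] If $\cA$ is constant, then $v \in W^{2,2}_{loc}(B_1)$, and both
           $D^2v$ and $g$ vanish almost everywhere on $\{v = 0\}$.
\end{itemize}
\end{theorem}

\noindent
Item (a) is Caccioppoli's inequality for subsolutions. Items (b), (c), and (d)
are the De Giorgi-Nash-Moser estimates. (See Theorems 8.17, 8.18, and 8.24 of
\cite{GT}.) Item (e) is Theorem 8.8 of \cite{GT} together with Lemma 7.7
there, applied to $v$ and to $\nabla v$.

\begin{lemma}[Harmonic Functions in a Half-Space]\label{harm}
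Let $|\nu| = 1$, let $h \geq 0$ be harmonic in $H = \{x \cdot \nu > b\}$, and
let $p \cdot \nu > 0$. Then $\nabla h(tp)$ converges to a multiple of $\nu$ as
$t \rightarrow \infty$.
\end{lemma}

\begin{proof}
By the Herglotz representation (see Chapter 7 of \cite{ABR}), there are a
number $a \geq 0$ and a measure $\sigma \geq 0$ on $\partial H$, with
$\int (1+|y|)^{-n}\,d\sigma < \infty$, such that
\begin{equation}\label{eq:herglotz}
   h(x) = a\,(x \cdot \nu - b)
        + \int_{\partial H} \frac{x \cdot \nu - b}{|x-y|^{n}} \, d\sigma(y).
\end{equation}
Hence $|\nabla h(x) - a\nu| \leq (n+1)\int |x-y|^{-n}\,d\sigma(y)$. For
$y \in \partial H$ we have both $|tp - y| \geq t\,p\cdot\nu - b$ and
$|tp - y| \geq |y| - t|p|$. So for large $t$ the distance $|tp - y|$ is at
least a fixed positive multiple of $t + |y|$, and dominated convergence gives
$\nabla h(tp) \rightarrow a\nu$.
\end{proof}

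The next lemma is in \cite{BH1}. Our proof of the upper bound is the usual
one. For the lower bound we replace the barrier and polygonal curve arguments
of that paper with an iteration in the style of De Giorgi. (Energy proofs of
nondegeneracy are familiar from the one-phase problem. See \cite{AC}.)

\begin{lemma}[Quadratic Growth]\label{growth}
Let $w \in W^{1,2}_{loc}(U)$ satisfy Equations~\eqref{eq:prob}
and~\eqref{eq:bounds} in $U$. If $x \in FB(w)$ and
$B_{4r}(x) \subset\subset U$, then
\begin{equation}\label{eq:growth}
   cr^2 \leq \sup_{B_r(x)} w \leq Cr^2 .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound is Theorem~\ref{linear}(c) for $w_{x,4r}$. For the lower
bound, fix $y \in \Omega(w) \cap B_r(x)$ and set
$m(s) := s^{-2}\sup_{B_s(y)} w$ for $0 < s \leq r$. Let $v := w_{y,s}$, so
that $\sup_{B_1} v = m(s)$. We test the equation for $v$ with a fixed
nonnegative $\eta \in C^{\infty}_c(B_{3/4})$ which equals $1$ on $B_{1/2}$.
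By Theorem~\ref{linear}(a),
$$ \lambda^{\ast}|\Omega(v) \cap B_{1/2}|
   \leq \Lambda \int |\nabla v|\,|\nabla \eta| \leq C\,m(s). $$
Theorem~\ref{linear}(b) now gives
$$ m(s/4) = 16 \sup_{B_{1/4}} v
   \leq C\,m(s)\,|\Omega(v) \cap B_{1/2}|^{1/2} \leq C_0\,m(s)^{3/2}. $$
If $m(r) \leq C_0^{-2}$, then by induction $m(4^{-j}r) \leq C_0^{-2}$ for all
$j$, and this contradicts $w(y) > 0$. So $m(r) > C_0^{-2}$, and we finish by
letting $y \rightarrow x$.
\end{proof}

\section{Compactness of Rescalings}

From now on $w$ satisfies the hypotheses of Theorem~\ref{main}. The VMO
hypothesis enters only through the following lemma. We identify the limit
equation by the standard device of Theorem~\ref{linear}(e), and this also
gives all the measure stability that we need.

\begin{lemma}[Blowup Limits]\label{compact}
Let the points $x_k \in FB(w)$ lie in a compact subset of $B_1$, let
$r_k \rightarrow 0^{+}$, and put $w_k := w_{x_k,r_k}$. Along a subsequence,
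$w_k$ converges locally uniformly to a nonnegative
$u \in W^{1,2}_{loc}(\R^n)$, and:
\begin{itemize}
\item[A.] For a constant symmetric matrix $A$ with
   $\lambda I \leq A \leq \Lambda I$ and a constant
   $\mu \in [\lambda^{\ast}, \Lambda^{\ast}]$,
   \begin{equation}\label{eq:global}
      \Div (A \nabla u) = \mu\,\chi_{\{u>0\}} \quad \text{in } \R^n.
   \end{equation}
\item[B.] $|Z(w_k) \cap B| \rightarrow |Z(u) \cap B|$ for every ball $B$.
\item[C.] Every cluster point of a sequence $y_k \in FB(w_k)$ lies in $FB(u)$.
   In particular, $0 \in FB(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cA_k$ and $f_k$ be the data of $w_k$. Along a subsequence their averages
over $B_1$ converge to some $A$ and $\mu$. For fixed $R \geq 1$ their mean
oscillations over $B_R$ tend to zero, and the averages over $B_1$ and $B_R$
differ by at most $R^n$ times these oscillations. So $\cA_k \rightarrow A$ and
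$f_k \rightarrow \mu$ in $L^1_{loc}$, and by boundedness also in $L^2_{loc}$.

On each ball, and for large $k$, the $w_k$ are uniformly bounded by
Lemma~\ref{growth}. By Theorem~\ref{linear}(a) and (d) we may therefore assume
that, on each ball, $w_k \rightarrow u$ uniformly and weakly in $W^{1,2}$, and
that $\chi_{\{w_k>0\}}$ converges weakly in $L^2$ to some $\zeta$ with
$0 \leq \zeta \leq 1$. For $\phi \in C^{\infty}_c(\R^n)$, each side of
$$ -\int \cA_k \nabla w_k \cdot \nabla \phi
   = \int f_k\,\chi_{\{w_k>0\}}\,\phi $$
pairs a strongly convergent factor with a weakly convergent one. Thus
$\Div(A\nabla u) = \mu\zeta$. Almost everywhere, $\zeta = 1$ on $\Omega(u)$ by
uniform convergence, and $\zeta = 0$ on $Z(u)$ by Theorem~\ref{linear}(e). So
$\zeta = \chi_{\{u>0\}}$, which proves both A and B.

If $y$ is a cluster point as in C, then $u(y) = 0$, and
Equation~\eqref{eq:growth} passes to the limit to give
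$\sup_{B_r(y)} u \geq cr^2$ for all $r > 0$. Hence $y \in FB(u)$.
\end{proof}

\section{Density of the Contact Set}

We begin with global solutions. The statement of the next theorem is known.
(See \cite{C2} and \cite{CKS}, and see \cite{EFW} for the classification of
all global solutions.) The plan of proving convexity first is Caffarelli's,
and the subharmonic function in Step 1 is a standard tool. (See \cite{FS} for
example.) Step 2 is also standard, and in \cite{CRS} it is followed by a
boundary Harnack inequality. Here the density hypothesis reduces convexity to
the mean value inequality, and Lemma~\ref{harm} is enough to finish.

\begin{theorem}[Half-Space Solutions]\label{half}
Let $u \geq 0$ solve Equation~\eqref{eq:global}, with $0 \in FB(u)$ and
\begin{equation}\label{eq:thick}
   \theta := \liminf_{R \rightarrow \infty}
   \frac{|Z(u) \cap B_R|}{|B_R|} > 0.
\end{equation}
Then $u(x) = \kappa\,((x \cdot \nu)^{+})^2$ for a unit vector $\nu$ and a
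constant $\kappa > 0$.
\end{theorem}

\begin{proof}
Replacing $u$ with $\mu^{-1}u(A^{1/2}x)$ preserves the positivity of $\theta$
and the form of the conclusion, so we assume that $\Delta u = \chi_{\{u>0\}}$.
Write $Z := Z(u)$ and $d(x) := \dist(x,Z)$. Lemma~\ref{growth}, used at a
point of $Z$ nearest to $x$, gives
\begin{equation}\label{eq:dist}
   u(x) \leq C\,d(x)^2 .
\end{equation}

\medskip\noindent
\textit{Step 1: $u$ is convex.}
Fix $z \in \R^n$ and let
$$ v(x) := 2u(x) - u(x+z) - u(x-z). $$
We first check that $v \leq C|z|^2$. If $d(x) \leq 2|z|$, this follows from
Equation~\eqref{eq:dist}. If $d := d(x) > 2|z|$, then the function
$y \mapsto u(y) - |y-x|^2/(2n)$ is harmonic and bounded by $Cd^2$ in $B_d(x)$.
So $|D^2u| \leq C$ in $B_{d/2}(x)$, and again $v(x) \leq C|z|^2$.

The open set $\{v > 0\}$ lies in $\Omega(u)$, so
$\Delta v \geq 2 - 1 - 1 = 0$ there. Hence $v^{+}$ is a bounded continuous
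subharmonic function on $\R^n$ which vanishes on $Z$. Let $M := \sup v^{+}$.
The mean value inequality on the ball $B_{R+|x|}(x) \supset B_R$ gives
$$ v^{+}(x) \leq M\left(1 - \frac{|Z \cap B_R|}{|B_{R+|x|}|}\right). $$
Letting $R \rightarrow \infty$ and then taking the supremum over $x$, we get
$M \leq (1-\theta)M$. So $v \leq 0$ for every $z$, and $u$ is convex.

\medskip\noindent
\textit{Step 2: $u$ is monotone in a cone of directions.}
The set $Z$ is closed and convex and contains $0$. As $t \uparrow \infty$, the
sets $-t^{-1}Z$ therefore decrease to the convex cone
$$ \Gamma := \{ e \in \R^n : -te \in Z \text{ for all } t > 0 \}. $$
By Equation~\eqref{eq:thick} we have $|\Gamma \cap B_1| = \theta|B_1| > 0$, so
$\Gamma$ has an interior point $p$, which we fix. For $e \in \Gamma$ and any
$x$, the convex function $t \mapsto u(x - te)$ is bounded by $C|x|^2$ on
$[0,\infty)$, by Equation~\eqref{eq:dist}. It is therefore nonincreasing. In
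other words, $u$ is nondecreasing in every direction $e \in \Gamma$.

\medskip\noindent
\textit{Step 3: $Z$ has only one outer normal.}
Let $H = \{x \cdot \nu > b\}$, with $|\nu| = 1$, be any open half-space
disjoint from $Z$. Then $e \cdot \nu \geq 0$ for all $e \in \Gamma$, and so
$p \cdot \nu > 0$. For $e \in \Gamma$ the function $D_e u$ is nonnegative and
harmonic in $H$. By Lemma~\ref{harm}, $D^2u(tp)\,e$ converges to a multiple of
$\nu$. Since $\Gamma$ spans $\R^n$, the matrix
$$ Q := \lim_{t \rightarrow \infty} D^2u(tp) $$
exists, and its range lies in $\R\nu$. Its trace is $1$, so its range is
exactly $\R\nu$. But $Q$ and $p$ do not depend on $H$, and they determine
$\nu$ because $p \cdot \nu > 0$. Thus all of the half-spaces $H$ have the same
normal $\nu$.

The complement of the closed convex set $Z$ is the union of these half-spaces,
and $0 \in \partial Z$, so $Z = \{x \cdot \nu \leq 0\}$. Now $\Gamma$ contains
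every vector orthogonal to $\nu$, and Step 2 shows that
$u(x) = g(x \cdot \nu)$ for some function $g$. Finally,
$g'' = \chi_{(0,\infty)}$ on $\R$ and $g = 0$ on $(-\infty,0]$, so
$g(t) = (t^{+})^2/2$.
\end{proof}

We return to $w$. For $B_r(x) \subset B_1$ we set
$$ \Theta(x,r) := \frac{|Z(w) \cap B_r(x)|}{|B_r|}, $$
so that $x \in FB(w)$ is regular when $\Theta(x,r) \rightarrow 1/2$ as
$r \rightarrow 0$. This function is continuous in $r$. Since $B_r(x)$ and
$B_r(y)$ share a ball of radius $r - |x-y|$ when $|x-y| < r$, we also have
\begin{equation}\label{eq:lip}
   |\Theta(x,r) - \Theta(y,r)| \leq n\,|x-y|/r .
\end{equation}

\begin{theorem}[Uniform Density Near a Regular Point]\label{dens}
If $x_0$ is a regular point, then there is a $\rho > 0$, with
$B_{2\rho}(x_0) \subset B_1$, such that
\begin{equation}\label{eq:dens}
   \Theta(x,r) > 1/4 \quad \text{for all } x \in FB(w) \cap B_{\rho}(x_0)
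   \text{ and } 0 < r \leq \rho .
\end{equation}
\end{theorem}

\begin{proof}
Choose $r_0$ so that $B_{2r_0}(x_0) \subset B_1$ and $\Theta(x_0,r) \geq 1/3$
for all $r \leq r_0$. If the theorem fails, then there are free boundary
points $x_k \rightarrow x_0$ such that $\Theta(x_k,r) \leq 1/4$ for some
$r \in (0,r_0]$. Let $r_k$ be the largest such $r$. Equation~\eqref{eq:lip}
gives $r_k \leq 12n|x_k - x_0| \rightarrow 0$. For large $k$ we thus have
$r_k < r_0$, and so
$$ \Theta(x_k,r_k) = 1/4 \qquad \text{and} \qquad
   \Theta(x_k,r) \geq 1/4 \ \text{ for } r_k \leq r \leq r_0 . $$
Let $u$ be a limit of $w_{x_k,r_k}$ given by Lemma~\ref{compact}. By item B,
$$ |Z(u) \cap B_1| = \tfrac14 |B_1| \qquad \text{and} \qquad
   |Z(u) \cap B_R| \geq \tfrac14 |B_R| \ \text{ for all } R \geq 1 . $$
The inequality allows us to apply Theorem~\ref{half}, which gives
$|Z(u) \cap B_1| = \frac12|B_1|$. This contradicts the equality.
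\end{proof}

\begin{corollary}[Classification of Blowups and Openness]\label{class}
Let $x_0$ and $\rho$ be as in Theorem~\ref{dens}. If
$x_k \in FB(w) \cap B_{\rho}(x_0)$ and $r_k \rightarrow 0^{+}$, then every
limit $u$ in Lemma~\ref{compact} has the form $\kappa\,((x\cdot\nu)^{+})^2$
with $\kappa > 0$ and $|\nu| = 1$. Moreover, every point of
$FB(w) \cap B_{\rho}(x_0)$ is regular.
\end{corollary}

\begin{proof}
Equation~\eqref{eq:dens} and item B give $|Z(u) \cap B_R| \geq \frac14|B_R|$
for all $R$, so Theorem~\ref{half} applies. Now take all of the $x_k$ equal to
one point $x$. By item B again, every sequence $r_k \rightarrow 0^{+}$ has a
subsequence along which $\Theta(x,r_k) \rightarrow 1/2$. Hence $x$ is regular.
\end{proof}

\section{Flatness of the Free Boundary}

It remains to restate Corollary~\ref{class} in terms of the Hausdorff distance
$$ \Haus(E,F) := \max\Big\{ \sup_{y \in E} \dist(y,F), \
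                           \sup_{y \in F} \dist(y,E) \Big\}. $$
The following terminology is that of \cite{BH2}.

\begin{definition}[Reifenberg Vanishing]\label{reif}
Let $E \subset \R^n$ be locally compact, and let $K \subset\subset E$, meaning
that $K$ lies in a compact subset of $E$. Then $K$ is \textit{relatively
Reifenberg vanishing with respect to} $E$ if
\begin{equation}\label{eq:reif}
   \lim_{r \rightarrow 0} \ \sup_{x \in K} \ \inf_{P \ni x} \
   \frac{\Haus(P \cap B_r(x),\, E \cap B_r(x))}{r} = 0,
\end{equation}
where $P$ runs over the hyperplanes through $x$. If this holds for every
compact $K \subset E$, then $E$ is a \textit{Reifenberg vanishing set}.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{class} shows that $S$ is relatively open in $FB(w)$. In
particular, $S_{1/2}$ is locally compact. Suppose that
Equation~\eqref{eq:reif} fails for $E = S_{1/2}$. Then there are
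$\epsilon > 0$, points $x_k \in K$, and radii $r_k \rightarrow 0^{+}$ for
which the infimum exceeds $\epsilon$. After passing to a subsequence,
$x_k \rightarrow x_0 \in S_{1/2}$, and $w_k := w_{x_k,r_k}$ converges to some
$u$ as in Lemma~\ref{compact}. By Corollary~\ref{class}, $Z(u)$ is a
half-space bounded by a hyperplane $P$ through $0$, and $S_{1/2}$ coincides
with $FB(w)$ in $B_{r_k}(x_k)$ for large $k$. So after rescaling, the sets
$F_k := FB(w_k) \cap B_1$ satisfy
\begin{equation}\label{eq:far}
   \Haus(P \cap B_1,\, F_k) > \epsilon \quad \text{for all large } k.
\end{equation}

By item C, every cluster point of a sequence $y_k \in F_k$ lies in
$P \cap \overline{B_1}$, which is the closure of $P \cap B_1$. Therefore
$\sup_{y \in F_k} \dist(y, P \cap B_1) \rightarrow 0$.

Conversely, let $y \in P \cap B_1$, and let $B \subset B_1$ be any ball
centered at $y$. By item B we have $|Z(w_k) \cap B| \rightarrow |B|/2$. For
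large $k$ the ball $B$ thus meets both $Z(w_k)$ and $\Omega(w_k)$, and since
it is connected, it meets $F_k$. So the functions $\dist(\cdot,F_k)$ tend to
zero pointwise on the bounded set $P \cap B_1$. They are $1$-Lipschitz, so the
convergence is uniform. Together, these two conclusions contradict
Equation~\eqref{eq:far}.
\end{proof}

\begin{remark}[Positive Lower Density]
Any $x \in FB(w)$ with $\liminf_{r \rightarrow 0} \Theta(x,r) > 0$ is regular.
Indeed, all blowup limits centered at $x$ satisfy Equation~\eqref{eq:thick},
so the proof of Corollary~\ref{class} applies. Blank and Hao show in addition
that the density exists and equals $0$ at all other free boundary points. (See
Theorem 4.3 of \cite{BH2}.) That separate result is neither used nor reproved
here.
\end{remark}

\end{document}
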